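\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{How to turn a Schwarzschild black hole smoothly into an asymptotically flat wormhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schwarzschild black hole is converted into an exactly static Ellis-Bronnikov
wormhole, of any size and asymmetry, in Einstein gravity with a massless
phantom scalar field. The space-time is proved to be smooth, asymptotically
flat and geodesically complete. The admissible extent of the initial vacuum
region and the least time needed to enlarge a throat are found exactly.
\end{abstract}
\maketitle

{\em Introduction.} A traversable wormhole needs matter which violates the null
energy condition \cite{MT}. Hayward and Koyama \cite{HK,KH}, following a
two-dimensional model \cite{HKL}, showed that such matter can turn a black hole
into a wormhole. They joined Schwarzschild, Vaidya and static regions along
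impulsive shells of negative-energy null dust. Their final wormhole \cite{pr}
is not asymptotically flat, and Koga {\em et al.}\ found that it has curvature
singularities at finite affine distance, with or without charge \cite{K1}. A
recent version \cite{K2} ends instead in a numerically determined self-similar
wormhole. This can be regular at spatial and future null infinity, but it is
not static, and the dust and shells remain. Other models prescribe the metric
and infer the source \cite{SMV}, or do not start from a black hole \cite{Mae}.
For a phantom scalar field, simulations show black holes shrinking \cite{GG}
and wormholes collapsing or expanding \cite{SH,GGS,Kain}. We know of no earlier
solution, for a given matter Lagrangian in Einstein gravity, in which a black
hole becomes a regular, static, asymptotically flat wormhole.

This Letter constructs such solutions. The only matter is a massless phantom
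scalar field,
\begin{equation}\label{field}
R_{\mu\nu}=-2\nabla_\mu\phi\nabla_\nu\phi,\qquad\nabla^\mu\nabla_\mu\phi=0,
\end{equation}
whose static spherical wormholes are those of Ellis and Bronnikov
\cite{Ell,Bro}. Take the time-symmetric slice of a Schwarzschild black hole of
mass $M$, with $\phi=0$. Let B be the part of it which extends from the
bifurcation sphere to radius $R_+>2M$ on one side and $R_->2M$ on the other,
and write $F(r)=(r/2M-1)e^{r/2M}$.

{\bf Theorem.} {\em Suppose that
\begin{equation}\label{cond}
F(R_+)F(R_-)<1.
\end{equation}
Then for every Ellis-Bronnikov wormhole {\rm W} there are smooth,
time-symmetric initial data on $\mathbb R\times S^2$, containing {\rm B}, whose
development
(a) is geodesically complete, with bounded curvature;
(b) has two asymptotically flat ends of finite mass, both reached by light from
every point;
(c) is exactly {\rm W} in the causal future of some sphere.
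If (\ref{cond}) fails, all data containing {\rm B} develop a curvature
singularity.}

The method is to prescribe the history of the throat and integrate the field
equations in the spatial direction. This exchange of space and time is borrowed
from the boundary control of wave equations \cite{LR,LY}; it is related in
spirit to the characteristic gluing of Kehle and Unger \cite{KU}. The new point
is that, for a phantom field, the spatial evolution can be controlled all the
way to infinity with no smallness assumption.

{\em Basic solutions.} We write a spherically symmetric metric as
\begin{equation}\label{metric}
ds^2=r^2d\Omega^2+h(dx^2-dt^2)=r^2d\Omega^2+h\,du\,dv,
\end{equation}
where $u=x-t$ and $v=x+t$ both increase with $x$. Subscripts $u,v,t,x$ denote
derivatives. The mass $E$ \cite{MS} is defined by
\begin{equation}\label{chi}
\chi:=4r_ur_v/h=1-2E/r.
\end{equation}
Then (\ref{field}) consists of the evolution equations
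\begin{gather}
(rr_u)_v=(rr_v)_u=h/4,\label{r}\\
(r\phi_v)_u=-r_v\phi_u,\qquad(r\phi_u)_v=-r_u\phi_v,\label{phi}\\
(\ln h)_{uv}=2\phi_u\phi_v-hE/r^3\label{h}
\end{gather}
and the constraints
\begin{equation}\label{ray}
(r_u/h)_u=r\phi_u^2/h,\qquad(r_v/h)_v=r\phi_v^2/h.
\end{equation}
These imply
\begin{gather}
(\ln rh)_{uv}=2\phi_u\phi_v-h/4r^2,\label{rh}\\
E_u=-2r^2r_v\phi_u^2/h,\qquad E_v=-2r^2r_u\phi_v^2/h,\label{E}
\end{gather}
and, for $\psi=r(\phi-\hbox{constant})$,
\begin{equation}\label{psi}
\psi_{uv}=P\psi,\quad
P=\frac{r_{uv}}r=\frac{h/4-r_ur_v}{r^2}=\frac{hE}{2r^3}.
\end{equation}
Below, $A\lesssim B$ means $A\le CB$ for a constant $C$ depending on the
solution but not on the point, and $A\asymp B$ means $A\lesssim B\lesssim A$.
Two explicit solutions are needed.

(i) The Schwarzschild solution has $\phi=0$ and, in Kruskal coordinates with
$X^2-T^2=F(r)$,
\begin{equation}
ds^2=r^2d\Omega^2+\frac{32M^3}re^{-r/2M}(dX^2-dT^2).
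\end{equation}
The function $F$ is increasing, and the singularity is at $F(0)=-1$.

(ii) The Ellis-Bronnikov wormholes are
\begin{gather}
ds^2=e^{-2\gamma\vartheta}\left(d\ell^2+(\ell^2+b^2)d\Omega^2\right)
-e^{2\gamma(\vartheta-\vartheta_0)}dt^2,\nonumber\\
\phi=\sqrt{1+\gamma^2}\,(\vartheta-\vartheta_0),\label{EB}
\end{gather}
where $\vartheta=\arctan(\ell/b)$, $\vartheta_0=\arctan\gamma$, $b>0$ and
$\gamma$ is real. The throat is at $\ell=\gamma b$ and has radius
$a=b\sqrt{1+\gamma^2}e^{-\gamma\vartheta_0}$. We call this solution
W$(a,\gamma)$; it is symmetric and massless for $\gamma=0$. In the form
(\ref{metric}), with the throat at $x=0$, one finds there
\begin{gather}
r=a,\quad r_x=0,\quad\phi=0,\quad\phi_x=1/a,\nonumber\\
h=1,\quad h_x=2\gamma\big/a\sqrt{1+\gamma^2}.\label{EBdata}
\end{gather}
As $x\to\pm\infty$, the field tends to constants $\phi_\pm$ which depend only
on $\gamma$ and differ by $\pi\sqrt{1+\gamma^2}$. With
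$\psi=r(\phi-\phi_+)$, the explicit formulas give, for $x\ge1/2$,
\begin{gather}
r\asymp x,\qquad r_x\asymp h\asymp1,\nonumber\\
|E|+|\psi|+x|\psi_x|+|h_x|\lesssim1,\label{static}
\end{gather}
and similarly in the other end.

{\em Evolution away from the throat.} On the timelike line $\Gamma$ given by
$x=0$, set $h=1$, so that $t$ is proper time, and $\phi=0$. The remaining data
are four functions of $t$,
\begin{equation}
r,\qquad p=r_x,\qquad\alpha=h_x/2,\qquad\sigma=r\phi_x.
\end{equation}
Taking the difference and sum of (\ref{ray}), and eliminating $r_{xx}$ by
(\ref{r}), the constraints on $\Gamma$ become
\begin{equation}\label{con}
\dot p=\alpha\dot r,\qquad
2r\ddot r+\dot r^2+1-p^2-2\alpha rp=\sigma^2.
\end{equation}
If $p=0$, then $2rr_{xx}=1+\dot r^2+\sigma^2>0$, so $\Gamma$ is a throat: its
spheres are minimal in the slices of constant $t$. In that case the constraints
are simply
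\begin{equation}\label{throat}
\alpha\dot r=0,\qquad2r\ddot r+\dot r^2+1=\sigma^2.
\end{equation}

{\bf Lemma 1.} {\em Smooth data for $t\in\mathbb R$ which satisfy (\ref{con})
and
\begin{equation}\label{pos}
\inf r^2>\int r|p|\,dt
\end{equation}
determine a unique smooth solution on the whole $(t,x)$ plane, with $r$ bounded
away from zero. The solution at $(t,x)$ depends only on the data in
$[t-|x|,t+|x|]$.}

{\em Proof.} Equations (\ref{r})--(\ref{h}) form a semilinear wave system for
$(r,\ln h,\phi)$, for which $x$ may serve as the evolution variable. The
standard local theory gives existence, uniqueness and the stated dependence.
The solution continues as long as $1/r$, the unknowns and their first
derivatives remain bounded. The constraints propagate, since
(\ref{r})--(\ref{h}) give
\begin{equation}
\left(rr_{vv}-rr_vh_v/h-r^2\phi_v^2\right)_u=0
\end{equation}
and the same identity with $u$ and $v$ exchanged.

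It suffices to treat $x\ge0$. For a point $z$, let $\Delta$ be the triangle
bounded by the two null lines through $z$ and a segment $[t_1,t_2]$ of
$\Gamma$. D'Alembert's formula for (\ref{r}) reads
\begin{equation}\label{dA}
r^2(z)=\frac{r^2(t_1)+r^2(t_2)}2+\int_{t_1}^{t_2}\!rp\,dt
+\iint_\Delta\frac h2\,du\,dv.
\end{equation}
By (\ref{pos}), $r$ has a positive lower bound wherever the solution exists.

If the solution is not global, there is a point $z=(u_0,v_0)$ such that it is
smooth on $\Delta\setminus\{z\}$ but does not extend to $z$. We first bound $r$
from above there. If $r_v\le0$ all along the edge $u=u_0$, then (\ref{r}) gives
$r_v\le0$ throughout, so $r$ is bounded by its values on $\Gamma$. Otherwise
$r_v>0$ on some segment $[u_1,u_0]\times\{v_1\}$ in $\Delta$ with $u_1<u_0$ and
$v_1<v_0$. By (\ref{ray}), $h\lesssim r_v$ on the rectangle
$[u_1,u_0]\times[v_1,v_0]$ with $z$ removed. Integrating (\ref{r}) in $v$ gives
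$rr_u\lesssim1+r$. Hence $r_u$, and so $r$, is bounded above on the rectangle.
The rest of $\Delta$ stays away from $z$.

Now (\ref{dA}) shows that $\iint_\Delta h\,du\,dv$ is finite, and we can argue
as in the extension principles for ordinary matter \cite{Daf,Kom}. Put
\begin{equation}
j(u)=1+\int h\,dv,\qquad k(v)=1+\int h\,du,
\end{equation}
integrating over whole null sections of $\Delta$. Both functions are
integrable, and (\ref{r}) gives $|r_u|\lesssim j$, $|r_v|\lesssim k$. By
(\ref{phi}), $f=r|\phi_v|/k$ and $g=r|\phi_u|/j$ obey
\begin{equation}
f\le C+C\int jg\,du,\qquad g\le C+C\int kf\,dv,
\end{equation}
where the integrals start on $\Gamma$. Let
$w=\exp\left(2C\int^uj+2C\int^vk\right)$, integrating from the least values of
$u$ and $v$ in $\Delta$, so that $1\le w\lesssim1$. On any triangle whose apex
is interior to $\Delta$, the supremum $N$ of $\max(f,g)/w$ is finite and
satisfies $N\le C+N/2$. Thus $f$ and $g$ are bounded, and $\phi_u\phi_v$ is
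integrable over $\Delta$.

D'Alembert's formula for (\ref{rh}) now bounds $|\ln h|$. Then $j$ and $k$ are
bounded, and so are the first derivatives of $r$ and $\phi$. Integrating
(\ref{h}) along null lines bounds those of $\ln h$. The solution therefore
extends to $z$, a contradiction. $\square$

{\em Asymptotic flatness and completeness.} Existence for all $x$ does not by
itself exclude a singular boundary like that of the wormhole in \cite{pr}. The
next result does.

{\bf Lemma 2.} {\em Suppose also that the data are those of
{\rm W}$(a_1,\gamma)$ for $t\le-t_*$ and of {\rm W}$(a_2,\gamma)$ for
$t\ge t_*$. Then on the whole plane
\begin{gather}
h\asymp1,\qquad r\asymp1+|x|,\nonumber\\
|E|+|\partial r|+|\partial\ln h|+r|\partial\phi|\lesssim1,\label{bounds}
\end{gather}
where $\partial$ is $\partial_u$ or $\partial_v$. In the two ends,
$\phi-\phi_\pm=O(1/r)$, and $E$ has a finite limit along every radial null ray
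and at spatial infinity. On $t=0$, $\partial\phi$ and $\partial E$ are
$O(r^{-2})$. The space-time is geodesically complete.}

{\em Proof.} Take $x\ge0$, $t_*\ge1$, $L=t_*+1$ and $\psi=r(\phi-\phi_+)$. By
uniqueness the solution is static for $u\le-t_*$ and for $v\le-t_*$. Apart from
a compact set, there remain the strip $S=\{-t_*\le u\le L,\ v\ge L\}$, its
image under $u\leftrightarrow v$, and the quadrant $Q=\{u,v\ge L\}$.

We use Wendroff's inequality \cite{BB} for (\ref{psi}): if $|\psi|\le K$ on the
two initial edges of a null rectangle, then at the far corner
\begin{equation}\label{wen}
|\psi|\le3K\exp\iint|P|\,du\,dv.
\end{equation}
Indeed $G=3K+\iint|P\psi|$ dominates $|\psi|$ and is non-decreasing in both
variables, so $G_u\le G\int|P|\,dv$.

(i) {\em The strip.} The bounds (\ref{static}) hold on the edge $u=-t_*$. By
(\ref{r}), $r_v>0$ in $S$. Then (\ref{ray}) propagates the bound
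$h\lesssim r_v$ from the compact edge $v=L$ to all of $S$, so
\begin{equation}
0<(\ln rr_v)_u=h/4rr_v\lesssim1.
\end{equation}
Hence $rr_v\asymp v$, which gives $r\asymp v$, $r_v\asymp1$ and $h\lesssim1$.
Integrating (\ref{r}) in $v$ gives $|r_u|\lesssim1$, so $P=O(v^{-2})$.

By (\ref{wen}), $\psi$ is bounded. Integrating (\ref{psi}) once gives
$\psi_u=O(1)$ and $\psi_v=O(1/v)$, whence $r\phi_u=O(1)$ and
$r\phi_v=O(1/v)$. By (\ref{ray}),
\begin{equation}
(\ln(r_v/h))_v=r\phi_v^2/r_v=O(v^{-3}),
\end{equation}
so $h\asymp1$. Finally (\ref{E}) gives $E_v=O(v^{-2})$, and (\ref{h}) gives
$(\ln h)_{uv}=O(v^{-3})$, which bounds $\partial\ln h$. The other strip is
treated in the same way, with the same $\psi$, because the two wormholes share
the value $\phi_+$.

(ii) {\em First bounds in the quadrant.} The strips supply bounds on both edges
of $Q$. By (\ref{r}),
\begin{equation}\label{low}
rr_u\gtrsim u,\qquad rr_v\gtrsim v
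\end{equation}
in $Q$. Thus $r$ increases in both variables and, by (\ref{E}), $E$ does not
increase. It follows from (\ref{chi}) that
\begin{equation}\label{chilow}
\chi\ge\min\{1,\chi(L,L)\}>0,
\end{equation}
and from the edge values that $r\gtrsim u+v$.

On $u=L$ we have $h/r_u=4r_v/\chi\lesssim1$, so (\ref{ray}) gives
$h\lesssim r_u$ throughout $Q$. Integrating (\ref{r}) in $u$ gives
$rr_v\lesssim v+r\lesssim r$. Together with the symmetric argument, this yields
\begin{equation}
r_u,\ r_v,\ h\lesssim1,\qquad r\asymp u+v.
\end{equation}
Therefore $|P|\lesssim r^{-2}$. Since $E$ is bounded above, the positive part
$P_+$ of $P$ is $O(r^{-3})$, which is integrable over $Q$.

(iii) {\em Decay of the field.} From (\ref{psi}), $P\ge-r_ur_v/r^2$, so
\begin{equation}
(\ln r)_{uv}=P-r_ur_v/r^2\le2P.
\end{equation}
Hence $|P|=2P_+-P\le2P_+-\frac12(\ln r)_{uv}$, and the last term can be
integrated exactly:
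\begin{equation}\label{key}
\int_L^u\!\!\int_L^v|P|\le C+\frac12\ln\frac{r(u,L)\,r(L,v)}{r(u,v)\,r(L,L)}.
\end{equation}
As $r(u,v)$ is at least as large as either factor in the numerator,
(\ref{wen}) gives
\begin{equation}\label{beta}
|\psi|\lesssim\min(u,v)^\nu
\end{equation}
with $\nu=1/2$. The factor $1/2$ in (\ref{key}) is independent of the size of
the data. For $0\le\nu\le1/2$, inserting (\ref{beta}) into (\ref{psi}) gives
\begin{equation}
|\psi_u|\lesssim\frac1u+u^\nu\int_L^\infty\frac{dv}{(u+v)^2}\lesssim u^{\nu-1}.
\end{equation}
Since $r\phi_u=\psi_u-r_u\psi/r$, and likewise for $v$,
\begin{equation}\label{dphi}
r|\phi_u|\lesssim u^{\nu-1},\qquad r|\phi_v|\lesssim v^{\nu-1}.
\end{equation}

(iv) {\em Finite mass.} With $\nu=1/2$, (\ref{ray}) and (\ref{low}) give
\begin{equation}
(\ln(r_u/h))_u=(r\phi_u)^2/rr_u\lesssim u^{-2}.
\end{equation}
On $u=L$ we have $r_u/h=\chi/4r_v\lesssim1$, so $r_u/h\lesssim1$ in $Q$. Then
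$r_v=\chi h/4r_u\gtrsim1$ by (\ref{chilow}). Symmetrically $r_u\gtrsim1$, and
so $h\asymp1$.

Now (\ref{E}) gives $E_u=O(1/u)$, so $|E|\lesssim1+\ln u$. This makes
$P=hE/2r^3$ absolutely integrable over $Q$. By (\ref{wen}), the bounds
(\ref{beta}) and (\ref{dphi}) then hold with $\nu=0$. Consequently
$E_u=O(u^{-2})$ and $E_v=O(v^{-2})$, so $E$ is bounded and has the stated
limits. Also $(\ln h)_{uv}=O(r^{-3})$, which bounds $\partial\ln h$. On $t=0$
we have $u=v\asymp r$, which gives the stated decay there.

(v) {\em Geodesics.} Consider any geodesic, with tangent of squared norm
$\varepsilon$ and angular momentum $J$. Denoting affine derivatives by primes,
$hu'v'=\varepsilon-J^2/r^2$ and
\begin{equation}
(hv')'=(\ln h)_u\left(\varepsilon-J^2/r^2\right)+2J^2r_u/r^3,
\end{equation}
together with the equation with $u$ and $v$ exchanged. The right-hand sides are
bounded by (\ref{bounds}). So $u'$ and $v'$ grow at most linearly, and no
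geodesic leaves every compact set of the tangent bundle in finite affine
parameter. $\square$

The curvature components in the orthonormal frame of $(t,x)$ are linear
combinations of $E/r^3$ and products $\partial\phi\,\partial\phi/h$. They are
therefore $O(r^{-2})$ everywhere and $O(r^{-3})$ on $t=0$. The surfaces of
constant $t$ are Cauchy surfaces. From any point, the two future-directed
radial light rays reach $r=\infty$ in opposite ends, at infinite affine
distance, so there is no event horizon.

{\em Wormhole construction.} It remains to choose the data on $\Gamma$. In
terms of $y=r^{3/2}$, the second equation of (\ref{throat}) has a smooth
positive solution $\sigma$ wherever
\begin{equation}\label{ineq}
\ddot y+\tfrac34y^{-1/3}>0.
\end{equation}
Corners are easy to remove. Suppose that $y>0$ is continuous, satisfies
(\ref{ineq}) on each side of a corner up to the corner itself, and that
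$\dot y$ does not jump downwards. Replace $y$ by $y+\zeta(\rho*y-y)$, where
$\zeta$ is a cutoff equal to 1 near the corner and $\rho$ is a narrow
non-negative mollifier. Where $\zeta=1$, convolution preserves the lower bound
on the measure $\ddot y$, up to an error tending to zero with the width of
$\rho$. Elsewhere the change is small in $C^2$. So (\ref{ineq}) survives the
rounding.

Assume (\ref{cond}). In Kruskal coordinates B is the segment $T=0$,
$-X_-\le X\le X_+$, with $X_\pm=\sqrt{F(R_\pm)}$. Its domain of dependence D is
a diamond with tips O$_\pm$ at $T=\pm T_0$, $X=\beta T_0$, where
\begin{equation}
T_0=\frac{X_++X_-}2,\qquad\beta=\frac{X_+-X_-}{X_++X_-}.
\end{equation}
The radius $r_0$ of the tips is given by $F(r_0)=-X_+X_-$, so (\ref{cond}) says
exactly that $r_0>0$. The upper tip is a trapped sphere inside the black hole.
The data are chosen in three stages.

(i) Join the tips by the timelike curve $X=\beta s(T)$, where $s$ is smooth and
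even, $|ds/dT|\le1$, and $s=|T|$ for $|T|\ge\delta$. Let $t\in[-t_0,t_0]$ be
its proper time, and label the null lines in D by the times at which they cross
it. This puts D in the form (\ref{metric}) and induces data which are even in
$t$ and satisfy (\ref{con}) with $\sigma=0$. For $|T|\ge\delta$ the curve lies
on a line through the origin, which is an axis of reflection symmetry, so
$p=\alpha=0$ there. Since $p$ is bounded uniformly in $\delta$, we have
$\int r|p|\,dt=O(\delta)$. For small $\delta$, $r\ge r_0$ along the curve.

(ii) For $t\ge t_0$ keep $p=\alpha=0$. Let $\sigma$ rise smoothly from zero,
with $\sigma>0$ for $t>t_0$, and solve (\ref{throat}) up to a time $t_1>t_0$ at
which still $\dot r<0$ and $r>r_0/2$. From $t_1$, hold $y$ constant for a
while, then move it smoothly and monotonically to $a^{3/2}$, slowly enough that
(\ref{ineq}) holds. The only corner is at $t_1$, where $\dot y$ jumps upwards.
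Round it off, and define $\sigma>0$ for $t>t_0$ by (\ref{throat}). Once $r$ has
settled at $a$, we have $\sigma=1$.

(iii) Now that $\dot r=0$, (\ref{throat}) leaves $\alpha$ free. Change it
smoothly from $0$ to $\gamma/a\sqrt{1+\gamma^2}$. From some time $t_*$ onwards
the data are then those of W$(a,\gamma)$ in (\ref{EBdata}).

Extend the data evenly to $t\le-t_0$. The lower bound on $r$ is independent of
$\delta$, so (\ref{pos}) holds for small $\delta$, and both lemmas apply. By
uniqueness, the region $|t|+|x|\le t_0$ is the Schwarzschild diamond D, and the
region $t-|x|\ge t_*$ is exactly W$(a,\gamma)$. The solution is even in $t$, so
the Cauchy surface $t=0$ is time-symmetric and contains B. In each end its
metric and field are
\begin{gather}
\frac{dr^2}{1-2E/r}+r^2d\Omega^2,\qquad E=E_\pm+O(1/r),\nonumber\\
\phi=\phi_\pm+O(1/r),
\end{gather}
with $dE/dr$ and $d\phi/dr$ of order $r^{-2}$. These are asymptotically flat
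data with finite ADM masses $E_\pm$. This proves (a)--(c).

If (\ref{cond}) fails, the segment $X=\beta T$, $T>0$, reaches $r=0$ without
leaving the domain of dependence of B. It is a timelike geodesic of length
$\pi M$ along which the curvature diverges, whatever the data outside B. This
completes the proof of the theorem.

For $R_+=R_-=R$, the condition is $R<2.5569\ldots M$, while $R_+$ may be
arbitrarily large if $R_-$ is close to $2M$. Geometrically it is the same
requirement as in \cite{HK}, where the two shells must meet before the
singularity. Here, however, the final radius $a$ is independent of the meeting
radius $r_0$ and may exceed $2M$.

{\em A Schwarzschild past.} The space-time of \cite{HK} is vacuum in the whole
causal past of a trapped sphere, out to past null infinity on both sides. This
layout can also be achieved smoothly.

Apply the theorem with slightly larger $R_\pm$, so that the solution is
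Schwarzschild near D. Keep the causal future of O$_-$, and attach to it along D
the causal past of O$_+$ in the Kruskal space-time. One quadrant is missing at
each side vertex of D. Taking the right one, we have $r_u,r_v>0$ at the vertex,
so $r$ increases along both edges by (\ref{ray}). By (\ref{r}), it cannot fall
below its vertex value inside the quadrant. The proof of Lemma 1, with
rectangles in place of triangles, then solves the characteristic problem in the
whole quadrant. All derivatives transverse to an edge are determined by
transport equations from the vertex, near which the solution is Schwarzschild.
The pieces therefore join smoothly.

{\em Any smooth, spherically symmetric solution of (\ref{field}) with this
layout and an Ellis-Bronnikov future has $E\to-\infty$ at spatial infinity in
at least one end.} To see this, let $\phi_{\rm in}$ and $\phi_{\rm out}$ be the
limits of $\phi$ in one end, along an ingoing ray in the vacuum region and an
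outgoing ray in the static region. Step (i) of Lemma 2 uses only the bounds
(\ref{static}) on one edge of a strip, and these also hold far out in
Schwarzschild. It carries the two limits to the edges of a quadrant $Q$ in
which $E$ is non-increasing and (\ref{chilow}) holds.

Suppose that $E$ is bounded below in $Q$. Since
$E_v=-\chi r^2\phi_v^2/2r_v$, the Cauchy-Schwarz inequality gives
\begin{align}
|\phi(u,v)-\phi(u,L)|^2&\le\int\frac{r^2\phi_v^2}{r_v}dv\int\frac{r_v}{r^2}dv
\nonumber\\
&\lesssim1/r(u,L),
\end{align}
and likewise $|\phi(u,v)-\phi(L,v)|^2\lesssim1/r(L,v)$. Letting
$u,v\to\infty$, we obtain $\phi_{\rm in}=\phi_{\rm out}$. This cannot hold in
both ends, because $\phi_{\rm in}$ is the same in each, whereas the two values
of $\phi_{\rm out}$ differ by $\pi\sqrt{1+\gamma^2}$. Thus the phantom field
outside B in the theorem cannot be dispensed with on both sides if the masses
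are to be finite.

{\em Wormhole enlargement.} The enlargement in \cite{HK,KH} uses shells of both
negative and positive energy. Here the phantom field alone suffices. Start from
the data of W$(a_1,\gamma)$ and keep $p=0$. Switch $\alpha$ off, raise $r$ from
$a_1$ to $a_2$ subject to (\ref{ineq}), and switch $\alpha$ to its final value.
The lemmas give a smooth, complete, asymptotically flat space-time which is
exactly W$(a_1,\gamma)$ in the past of one sphere and exactly W$(a_2,\gamma)$
in the future of another.

{\em A throat with $r=a_1$ for $t\le0$ can have $r=a_2>a_1$ for $t\ge\tau$ if
and only if}
\begin{equation}\label{time}
\tau>\tau_0=a_2(\eta+\sin\eta\cos\eta),\quad\eta=\arccos\sqrt{a_1/a_2}.
\end{equation}
Here $\tau_0<\pi a_2/2$ is the time taken to fall from $a_2$ to $a_1$ according
to (\ref{throat}) with $\sigma=0$, starting from rest.

For sufficiency, take $0<\kappa<1$ and solve
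$\ddot y=-\frac34\kappa y^{-1/3}$ backwards from rest at $r=a_2$. This arc
satisfies (\ref{ineq}) and reaches $a_1$ after time $\tau_0/\sqrt\kappa$.
Attach constant pieces at both ends. The slope jumps upwards at the first
junction and is continuous at the second, so both can be rounded off in
arbitrarily short intervals. Taking $\kappa$ close to 1 gives any
$\tau>\tau_0$.

For necessity, note that $2E=r(1+\dot r^2)$ on a throat, so
$2\dot E=\sigma^2\dot r$. Let $r_m\ge a_2$ be the maximum of $r$, first attained
at $t_m\le\tau$. At any earlier time with $\dot r>0$, $E$ does not decrease
until the next zero of $\dot r$, where $2E=r\le r_m$. Hence
$\dot r\le\sqrt{r_m/r-1}$ on $[0,t_m]$, strictly so near $t=0$, and
\begin{equation}
\tau>\int_{a_1}^{r_m}\frac{dr}{\sqrt{r_m/r-1}}.
\end{equation}
The integral is $\tau_0$ with $r_m$ in place of $a_2$, which increases with
$r_m$. The bound still holds if $\phi$ varies along the throat, since this only
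adds $r^2\dot\phi^2$ to $\sigma^2$. Time reversal gives the corresponding
result for shrinking a wormhole.

{\em Remarks.} The initial and final regions above are explicit. The region
between them is obtained by an existence proof, not in closed form, although
its throat history is prescribed. The construction is spherically symmetric
and, like \cite{HK}, needs a two-ended black hole.

The Ellis-Bronnikov wormholes are unstable \cite{SH,GGS}, so the data must be
finely tuned, and no claim is made about generic data. Nor does the argument
bear on whether a phantom field exists in nature. It shows that, if one is
admitted, neither shells nor singularities nor infinite total mass are needed
to pass from a Schwarzschild black hole to a static traversable wormhole.

\begin{thebibliography}{99}
\bibitem{MT} M. S. Morris and K. S. Thorne, Am. J. Phys. {\bf56}, 395 (1988).
\bibitem{HK} S. A. Hayward and H. Koyama, Phys. Rev. D {\bf70}, 101502 (2004),
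gr-qc/0406080.
\bibitem{KH} H. Koyama and S. A. Hayward, Phys. Rev. D {\bf70}, 084001 (2004),
gr-qc/0406113.
\bibitem{HKL} S. A. Hayward, S.-W. Kim and H. Lee, Phys. Rev. D {\bf65}, 064003
(2002), gr-qc/0110080.
\bibitem{pr} S. A. Hayward, Phys. Rev. D {\bf65}, 124016 (2002).
\bibitem{K1} Y. Koga, R. Maeda, D. Saito, K. Uemichi and D. Yoshida,
arXiv:2505.20040.
\bibitem{K2} Y. Koga, R. Maeda, D. Saito and D. Yoshida, arXiv:2602.13609.
\bibitem{SMV} A. Simpson, P. Mart\'{\i}n-Moruno and M. Visser, Class. Quantum
Grav. {\bf36}, 145007 (2019), arXiv:1902.04232.
\bibitem{Mae} H. Maeda, Phys. Rev. D {\bf79}, 024030 (2009), arXiv:0811.2962.
\bibitem{GG} J. A. Gonz\'alez and F. S. Guzm\'an, Phys. Rev. D {\bf79}, 121501
(2009), arXiv:0903.0881.
\bibitem{SH} H. Shinkai and S. A. Hayward, Phys. Rev. D {\bf66}, 044005 (2002),
gr-qc/0205041.
\bibitem{GGS} J. A. Gonz\'alez, F. S. Guzm\'an and O. Sarbach, Class. Quantum
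Grav. {\bf26}, 015010 and 015011 (2009).
\bibitem{Kain} B. Kain, arXiv:2602.18231.
\bibitem{Ell} H. G. Ellis, J. Math. Phys. {\bf14}, 104 (1973).
\bibitem{Bro} K. A. Bronnikov, Acta Phys. Polon. B {\bf4}, 251 (1973).
\bibitem{LR} T. Li and B. Rao, SIAM J. Control Optim. {\bf41}, 1748 (2003).
\bibitem{LY} T. Li and L. Yu, C. R. Acad. Sci. Paris, Ser. I {\bf337}, 271
(2003).
\bibitem{KU} C. Kehle and R. Unger, arXiv:2211.15742.
\bibitem{MS} C. W. Misner and D. H. Sharp, Phys. Rev. {\bf136}, B571 (1964).
\bibitem{Daf} M. Dafermos, Class. Quantum Grav. {\bf22}, 2221 (2005).
\bibitem{Kom} J. Kommemi, Commun. Math. Phys. {\bf323}, 35 (2013).
\bibitem{BB} E. F. Beckenbach and R. Bellman, {\em Inequalities} (Springer,
Berlin, 1961).
\end{thebibliography}
\end{document}
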